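# A Second-Derivative Proof of the Improved Central Limit Theorem and Bootstrap Approximations in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chernozhukov, Chetverikov, Kato and Koike showed that Gaussian and bootstrap critical values for the largest coordinate of a sum of $n$ independent random vectors in $\mathbb R^p$ have size error $O((\log^5(pn)/n)^{1/4})$, whatever the correlations. This paper gives a short, self-contained proof. The tool is an interpolation with random weights, along which the derivative of an expectation is given exactly by the Hessian of the test function. No higher derivative, Taylor remainder or matching of third moments is needed. A single comparison inequality covers the Gaussian approximation, the empirical bootstrap and the multiplier bootstrap.

*MSC2020:* 60F05, 62E17. *Keywords:* bootstrap, central limit theorem, interpolation, max statistic.

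## 1. Introduction

Consider independent centered random vectors $X_1,\dots,X_n$ in $\mathbb R^p$, a vector of offsets $a\in\mathbb R^p$, and the max statistic
$$
T_n=\max_{1\le j\le p}(S_{nj}+a_j),\qquad S_n=\frac1{\sqrt n}\sum_{i=1}^nX_i. \tag{1}
$$
Quantiles of $T_n$ are needed for simultaneous confidence intervals, multiple testing and tests of many moment inequalities, often with $p\gg n$. Improving on [2, 4, 8, 14], Chernozhukov, Chetverikov, Kato and Koike [5] proved that, for sub-exponential coordinates,
$$
\big|\mathrm P(T_n>c_{1-\alpha})-\alpha\big|\le C\Big(\frac{\log^5(pn)}{n}\Big)^{1/4}. \tag{2}
$$
Here $c_{1-\alpha}$ may be the Gaussian, the empirical bootstrap or a multiplier bootstrap critical value. Our purpose is to give a simple proof of (2), under the same conditions and with the same dependence on all parameters.

We know of three arguments that lead to this rate.

- The main proof in [5] iterates the randomized Lindeberg method of Deng and Zhang [8] about $4\log n$ times. It uses five derivatives of a smoothed indicator and passes through a third-order matching bootstrap.
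- Lemma A.1 of [5] uses Stein's equation and an exchangeable pair, in the manner of Fang and Koike [10]. A symmetry argument cancels the third-order term and leaves a fourth-order remainder.
- The recent paper [6] reproves a version of that lemma by Slepian interpolation of a logistic test function. As explained in [6, Section 1.4], each summand is interchanged with an independent copy, a trapezoidal Taylor identity produces the fourth-order remainder, and large increments are estimated separately. This is the earlier argument closest to ours.

The last two arguments also apply to heavy tails, which we do not consider. Faster rates than (2) have recently been obtained by a finer analysis. Up to logarithms, Gao and Zhang [11] reach $n^{-1/3}$, and $n^{-1/2}$ is reached in [6], by Lopes and Masini [15], and by He and Cheng [13]. We do not attempt to match those rates.

The three arguments listed above must all control the third- and fourth-order terms of an expansion. We choose an interpolation for which these terms do not arise. The $i$th summand is multiplied by $\min(1,tU_i)$, where the $U_i$ are independent uniform variables and $t$ runs from $0$ to $\infty$. An independent Gaussian vector supplies the missing covariance. One integration by parts in $U_i$ gives the derivative along this path exactly: it is the Hessian of the test function paired with a centered sum of independent matrices. For the logistic test function the Hessian is dominated by the gradient, so a small shift of the threshold compensates for this derivative. Anti-concentration enters only at the end, to remove the shift.

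We have not seen the interpolation formula, Lemma 3.1, elsewhere, but it has several relatives. Scalar weights with a density are used to create Stein kernels in [14, 5]. Integration by parts along a ray underlies the zero-bias transformation [12]. Paths with Bernoulli weights appear in [6, 11, 13], and martingale embeddings [9] also reduce the central limit theorem to the fluctuations of a random covariance.

The other ingredients are known. The logistic test function is that of [6], and its Hessian bound is recorded in [13, (4.3)]. Absorbing an error by moving a threshold is a device used in [13, Lemma 4.2] and [17, Appendix B]. Lemma 3.3 is a crude form of the self-normalized inequalities of [1, 7], and Lemma A.1 is Nazarov's inequality [16]. All of these facts are proved here.

Section 2 states the results. Section 3 develops the interpolation and the comparison inequality that follows from it. Section 4 deduces the results, and the Appendix proves the anti-concentration inequality.

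### 1.1. Notation

For vectors $x,y$ and a scalar $c$, the expressions $x\le y$ and $x+c$ are read coordinatewise. The largest absolute entry of a vector or matrix is denoted by $\|\cdot\|$, and $\langle A,B\rangle=\sum_{j,k}A_{jk}B_{jk}$. The $\gamma$th quantile of a distribution function $F$ is $\inf\{x:F(x)\ge\gamma\}$, and $\alpha\in(0,1)$. As in [5], we take $n\ge3$ and $p\ge2$. We write
$$
L=\log(pn),
$$
so that $L\ge\log 6>7/6$.

## 2. Main Results

### 2.1. Gaussian and Bootstrap Critical Values

Let $G\sim N(0,\Sigma_n)$, where $\Sigma_n=n^{-1}\sum_i\mathrm E[X_iX_i^\top]$. The Gaussian critical value $c^G_{1-\alpha}$ is the $(1-\alpha)$th quantile of $T_n^G=\max_j(G_j+a_j)$.

The bootstrap critical value $c^B_{1-\alpha}$ is the conditional $(1-\alpha)$th quantile, given the data, of
$$
T_n^*=\max_{1\le j\le p}(S^*_{nj}+a_j),\qquad S_n^*=\frac1{\sqrt n}\sum_{i=1}^nX_i^*.
$$
With $\bar X$ the sample mean, the $X_i^*$ are generated in one of two ways.

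- *Empirical bootstrap:* they are drawn independently and uniformly from $X_1-\bar X,\dots,X_n-\bar X$.
- *Multiplier bootstrap:* $X_i^*=e_i(X_i-\bar X)$. The weights $e_i$ are i.i.d., independent of the data, have mean zero and variance one, and satisfy, for some $b_3\ge1$,
$$
\mathrm E[\exp(|e_i|/b_3)]\le2. \tag{3}
$$

For the empirical bootstrap we set $b_3=1$. The weights allowed in [5] are independent sums of a centered Gaussian variable, necessarily of variance at most one, and a variable bounded by $3$. All of them satisfy (3) with $b_3=10$.

Two conventions differ harmlessly from [5]. We have subtracted the common mean of the data. We also place the offset outside the normalized sum in all three statistics, which only rescales the arbitrary vector $a$.

### 2.2. Regularity Conditions

Let $0<b_1\le b_2$ be constants, and let $B_n\ge1$, possibly growing with $n$. The conditions are those of [5].

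**Condition E.** $\mathrm E[\exp(|X_{ij}|/B_n)]\le2$ for every $i$ and $j$.

**Condition M.** For every $j$,
$$
\frac1n\sum_{i=1}^n\mathrm E[X_{ij}^2]\ge b_1^2\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\mathrm E[X_{ij}^4]\le b_2^2B_n^2 .
$$

The $X_i$ need not be identically distributed, and $\Sigma_n$ may be singular.

### 2.3. Main Results

Put
$$
\delta_n=\Big(\frac{B_n^2\log^5(pn)}{n}\Big)^{1/4}.
$$

**Theorem 2.1 (Gaussian Approximation).** *Under Conditions E and M,*
$$
\big|\mathrm P(T_n>c^G_{1-\alpha})-\alpha\big|\le C\delta_n,
$$
*with $C$ depending only on $b_1$ and $b_2$.*

**Theorem 2.2 (Bootstrap Approximation).** *Under Conditions E and M, for both the empirical and the multiplier bootstrap,*
$$
\big|\mathrm P(T_n>c^B_{1-\alpha})-\alpha\big|\le C\delta_n,
$$
*with $C$ depending only on $b_1$, $b_2$ and $b_3$.*

These contain Theorems 2.1 and 2.2 of [5], since $b_3$ is universal for the weights considered there. Both follow from the next statement, which needs no lower bound on the variances.

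**Proposition 2.1 (Approximation up to a Shift).** *Assume Condition E, the second part of Condition M, and $\delta_n\le1$. There is a constant $C$, depending only on $b_2$ and $b_3$, such that with $r_n=C\delta_n/\sqrt L$,*
$$
\mathrm P(G\le y-r_n)-\frac3n\ \le\ \mathrm P(S_n\le y)\ \le\ \mathrm P(G\le y+r_n)+\frac3n\qquad\text{for all }y\in\mathbb R^p. \tag{4}
$$
*Moreover, on an event $\Omega$ of probability at least $1-2/n$, the same inequalities hold with $\mathrm P(S_n^*\le y\mid X_1,\dots,X_n)$ in place of $\mathrm P(S_n\le y)$.*

The proposition also shows how much a bootstrap critical value must be raised to make over-rejection negligible; compare [5, Theorem 2.4].

**Corollary 2.1 (Incremental Factors).** *Under the assumptions of Proposition 2.1,*
$$
\mathrm P(T_n>c^B_{1-\alpha}+2r_n)\le\alpha+8/n .
$$

## 3. Main Theoretical Arguments

In this section $\xi_1,\dots,\xi_n$ are independent, centered, square-integrable random vectors in $\mathbb R^p$, and $S=\sum_i\xi_i$. The vector $Z\sim N(0,\Sigma)$ is independent of them, and $\Sigma$ is any covariance matrix.

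### 3.1. Interpolation with Random Weights

Let $U_1,\dots,U_n$ be uniform on $[0,1]$, independent of each other and of everything else. For $t>0$ define
$$
m=\min(1,t),\qquad \theta_i=\min(1,tU_i),\qquad \kappa_i=\frac{m^2-\theta_i^2}{t},\qquad \sigma=\big(1-\mathrm E[\theta_1^2]\big)^{1/2}>0,
$$
suppressing the dependence on $t$. The interpolating vector is
$$
W_t=\sum_{i=1}^n\theta_i\xi_i+\sigma Z .
$$
Almost surely, $W_t\to Z$ as $t\to0$ and $W_t\to S$ as $t\to\infty$. We set $W_0=Z$ and $W_\infty=S$.

Since $0\le\kappa_i\le(m^2/t)1\{U_i<m/t\}$, we have $\mathrm E[\kappa_i^2]\le m^5/t^3$. In other words,
$$
\big(\mathrm E[\kappa_i^2]\big)^{1/2}\le\rho(t):=\min(t,t^{-3/2}),\qquad\text{and}\qquad\int_0^\infty\rho(t)\,dt=\frac52. \tag{5}
$$

**Lemma 3.1 (Interpolation Formula).** *Let $\varphi\in C^2(\mathbb R^p)$ be bounded together with its first and second derivatives. Then for every $t>0$,*
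$$
\frac{d}{dt}\mathrm E[\varphi(W_t)]=\frac12\mathrm E\big\langle\nabla^2\varphi(W_t),M_t\big\rangle,\qquad M_t=\sum_{i=1}^n\kappa_i\xi_i\xi_i^\top-\mathrm E[\kappa_1]\,\Sigma. \tag{6}
$$

*Proof.* The map $t\mapsto\theta_i$ is $1$-Lipschitz. At any given $t$ it is almost surely differentiable, with derivative $\dot\theta_i=U_i1\{tU_i<1\}$. Hence dominated convergence justifies the differentiations under the expectation below.

The variable $\theta_i$ has density $1/t$ on $(0,m)$. Any remaining mass lies at $m$, where $\kappa_i=0$. So for $h\in C^2[0,1]$ with $h'(0)=0$, integration by parts gives
$$
\mathrm E[\dot\theta_ih'(\theta_i)]=\frac1{t^2}\int_0^mu\,h'(u)\,du=\frac1{t^2}\int_0^m\frac{m^2-u^2}2\,h''(u)\,du=\frac12\mathrm E[\kappa_ih''(\theta_i)]. \tag{7}
$$
The choice $h(u)=u^2$ yields $\frac d{dt}\mathrm E[\theta_1^2]=\mathrm E[\kappa_1]$, that is, $\sigma\dot\sigma=-\mathrm E[\kappa_1]/2$. Now
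$$
\frac d{dt}\mathrm E[\varphi(W_t)]=\sum_{i=1}^n\mathrm E[\dot\theta_i\,\xi_i^\top\nabla\varphi(W_t)]+\dot\sigma\,\mathrm E[Z^\top\nabla\varphi(W_t)].
$$
By Gaussian integration by parts, the last term equals
$$
\sigma\dot\sigma\,\mathrm E\langle\nabla^2\varphi(W_t),\Sigma\rangle=-\tfrac12\mathrm E[\kappa_1]\,\mathrm E\langle\nabla^2\varphi(W_t),\Sigma\rangle .
$$

For the $i$th term, put $W^{(i)}=W_t-\theta_i\xi_i$ and $h(u)=\mathrm E[\varphi(W^{(i)}+u\xi_i)]$. The variables $W^{(i)}$, $\xi_i$ and $U_i$ are independent, and $\mathrm E[\xi_i]=0$. Therefore $h'(0)=0$, and (7) reads
$$
\mathrm E[\dot\theta_i\,\xi_i^\top\nabla\varphi(W_t)]=\tfrac12\mathrm E[\kappa_i\,\xi_i^\top\nabla^2\varphi(W_t)\,\xi_i].
$$
Summing over $i$ proves (6). ∎

**Remark 3.1 (Why the Weights Are Random).** With deterministic weights, as in Slepian interpolation, the $i$th term involves the Hessian along the segment from $W^{(i)}$ to $W_t$. These points depend on $i$, and moving them to a common point is what produces higher derivatives. Here $\theta_i$ has a density on the whole range of integration, so those points are themselves possible values of $W_t$. All $n$ terms then share one Hessian, and the matrices $\kappa_i\xi_i\xi_i^\top$ can be added before any absolute value is taken.

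### 3.2. Gaussian Comparison up to a Shift

Define
$$
v=\max_{1\le j\le p}\sum_{i=1}^n\mathrm E\Big[\xi_{ij}^4\exp\big(3\|\xi_i\|+3\mathrm E\|\xi_i\|\big)\Big],\qquad \Delta=\Big\|\sum_{i=1}^n\mathrm E[\xi_i\xi_i^\top]-\Sigma\Big\|.
$$

**Theorem 3.1 (Comparison Inequality).** *If $v<\infty$ and $r=14(v+\Delta+L)$, then for all $y\in\mathbb R^p$,*
$$
\mathrm P(Z\le y-r)-\frac3n\ \le\ \mathrm P(S\le y)\ \le\ \mathrm P(Z\le y+r)+\frac3n .
$$

The proof applies Lemma 3.1 to the logistic function
$$
f(w)=\Big(1+\sum_{j=1}^pe^{w_j}\Big)^{-1},\qquad q_j(w):=-\partial_jf(w)=e^{w_j}f(w)^2>0 .
$$
Note that $\sum_jq_j=f(1-f)\le1$. We need two elementary lemmas.

**Lemma 3.2 (Logistic Smoothing).** *For all $w,x\in\mathbb R^p$ and all $j$,*
$$
\sum_{k=1}^p|\partial_{jk}f(w)|\le3q_j(w), \tag{8}
$$
$$
e^{-3\|x\|}q_j(w)\le q_j(w+x)\le e^{3\|x\|}q_j(w), \tag{9}
$$
$$
f(w+L)-1/n\le1\{w\le0\}\le f(w-L)+1/n. \tag{10}
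$$

*Proof.* We have $\partial_kq_j=q_j(1\{j=k\}-2e^{w_k}f)$ and $\sum_ke^{w_k}f\le1$, which gives (8). Inequality (8) says that $\sum_k|\partial_k\log q_j|\le3$, and (9) follows.

If $w\le0$, then $f(w-L)\ge(1+pe^{-L})^{-1}\ge1-1/n$. Otherwise $f(w+L)\le e^{-L}\le1/n$. Since $0<f<1$, this proves (10). ∎

**Lemma 3.3 (Self-Normalized Maximal Inequality).** *Let $Y_1,\dots,Y_n$ be independent square-integrable random vectors in $\mathbb R^d$, and set*
$$
R=\max_{1\le l\le d}\bigg\{\Big|\sum_{i=1}^n\big(Y_{il}-\mathrm E[Y_{il}]\big)\Big|-\sum_{i=1}^n\big(Y_{il}^2+\mathrm E[Y_{il}^2]\big)\bigg\}.
$$
*Then $\mathrm E[e^R]\le2d$.*

*Proof.* Every real $u$ satisfies $e^{u-u^2}\le1+u+u^2$. Indeed, $e^u\le1+u+u^2$ for $u\le1$, and $e^{u-u^2}\le1$ for $u>1$. Hence $\mathrm E[e^{Y-Y^2}]\le\exp(\mathrm E[Y]+\mathrm E[Y^2])$ for any square-integrable scalar $Y$. Take $Y=\pm Y_{il}$ and multiply over $i$ to get
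$$
\mathrm E\exp\Big(\pm\sum_i(Y_{il}-\mathrm E[Y_{il}])-\sum_i(Y_{il}^2+\mathrm E[Y_{il}^2])\Big)\le1 .
$$
Sum over $l$ and the two signs. ∎

*Proof of Theorem 3.1.* Fix $y$ and define
$$
H(t,s)=\mathrm E[f(W_t-y-s)],\qquad t\in[0,\infty],\ s\in\mathbb R .
$$
Write $W=W_t-y-s$. For $0<t<\infty$, Lemma 3.1 and direct differentiation give
$$
\partial_tH=\tfrac12\mathrm E\langle\nabla^2f(W),M_t\rangle,\qquad\partial_sH=\sum_j\mathrm E[q_j(W)]\ge0 .
$$
By dominated convergence, both derivatives are continuous, and $H$ is continuous up to $t=0$ and $t=\infty$. The first two steps prove that, with $c=2v+\Delta+3L$,
$$
|\partial_tH|\le\tfrac32\rho(t)\,\big(c\,\partial_sH+n^{-3}\big). \tag{11}
$$
The third step integrates this inequality.

**Step 1.** We bound the entries of $M_t$. Let $\omega_i=\kappa_i/\rho(t)$, so that $\mathrm E[\omega_i^2]\le1$ by (5). Apply Lemma 3.3 to the $p^2$ variables $Y_{i,jk}=\omega_i\xi_{ij}\xi_{ik}$. The resulting $R$ satisfies
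$$
R\le3L+D,\qquad\text{where } D=e^{R-3L}\ \text{ and }\ \mathrm E[D]\le\frac{2p^2}{(pn)^3}\le n^{-3}.
$$
Put $A_j=\sum_i\omega_i^2\xi_{ij}^4$. Then $\sum_iY_{i,jk}^2\le(A_j+A_k)/2$ and $\sum_i\mathrm E[Y_{i,jk}^2]\le v$. Also $\|\mathrm E[M_t]\|=\mathrm E[\kappa_1]\Delta\le\rho(t)\Delta$. Therefore
$$
|(M_t)_{jk}|\le\rho(t)\Big(3L+D+v+\Delta+\frac{A_j+A_k}2\Big).
$$
Using (8), the symmetry of the Hessian and $\sum_jq_j\le1$, we obtain
$$
|\partial_tH|\le\tfrac32\rho(t)\Big((3L+v+\Delta)\,\partial_sH+n^{-3}+\sum_j\mathrm E[q_j(W)A_j]\Big). \tag{12}
$$

**Step 2.** We bound the last sum in (12). Let $W^{(i)}=W-\theta_i\xi_i$, and recall that $W^{(i)}$, $\xi_i$ and $U_i$ are independent and that $0\le\theta_i\le1$. The upper bound in (9) gives
$$
\mathrm E[q_j(W)\,\omega_i^2\xi_{ij}^4]\le\mathrm E[q_j(W^{(i)})]\;\mathrm E\big[\xi_{ij}^4e^{3\|\xi_i\|}\big].
$$
The lower bound in (9) and Jensen's inequality give
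$$
\mathrm E[q_j(W)]\ge\mathrm E[q_j(W^{(i)})]\;e^{-3\mathrm E\|\xi_i\|}.
$$
Combining these and summing over $i$ yields $\mathrm E[q_j(W)A_j]\le v\,\mathrm E[q_j(W)]$. The last sum in (12) is thus at most $v\,\partial_sH$, and (11) follows.

**Step 3.** Let $\gamma(t)=\frac32\int_t^\infty\rho(u)\,du$, so that $\gamma(0)=15/4$ and $\gamma(\infty)=0$. By (11),
$$
\frac d{dt}H\big(t,L+c\gamma(t)\big)\le\frac{3\rho(t)}{2n^3},\qquad\frac d{dt}H\big(t,-L-c\gamma(t)\big)\ge-\frac{3\rho(t)}{2n^3}.
$$
Integrate over $(0,\infty)$. Since $H$ is nondecreasing in $s$ and $4n^{-3}\le1/n$,
$$
H(\infty,L)\le H(0,L+4c)+\frac1n,\qquad H(\infty,-L)\ge H(0,-L-4c)-\frac1n .
$$
Applying (10) at both ends of the path now gives
$$
\mathrm P(S\le y)\le H(\infty,L)+\frac1n\le\mathrm P(Z\le y+4c+2L)+\frac3n,
$$
$$
\mathrm P(S\le y)\ge H(\infty,-L)-\frac1n\ge\mathrm P(Z\le y-4c-2L)-\frac3n .
$$
Finally, $4c+2L=8v+4\Delta+14L\le r$. ∎

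## 4. Proofs of the Main Results

We rescale the summands so that $v$ and $\Delta$ are at most of order $L$. Theorem 3.1 is then applied once to the data and once, conditionally, to the bootstrap sample.

*Proof of Proposition 2.1.* In this proof $\lesssim$ hides constants depending only on $b_2$. Set
$$
\lambda=\frac{\delta_n}{8B_nL},\qquad V_i=\lambda X_i,\qquad\Gamma=\sum_i\mathrm E[V_iV_i^\top]=\lambda^2n\Sigma_n .
$$
The definition of $\delta_n$ gives
$$
\lambda^4nB_n^2\le L\qquad\text{and}\qquad\frac L{\lambda\sqrt n}=\frac{8\delta_n}{\sqrt L}. \tag{13}
$$
Since $\delta_n\le1$, we also have $8L\|V_i\|\le\|X_i\|/B_n$. Conditions M and E therefore imply
$$
\max_j\sum_i\mathrm E[V_{ij}^4]\le b_2^2L,\qquad\sum_i\mathrm E\big[e^{8L\|V_i\|}\big]\le2pn\le e^{2L}. \tag{14}
$$

**Step 1.** We prove (4) by taking $\xi_i=V_i$ and $\Sigma=\Gamma$ in Theorem 3.1, so that $\Delta=0$. By (14) and Jensen's inequality, $\mathrm E\|V_i\|\le1/4$. For $u>1$ we have $u^4e^{3u}\le e^{7u}\le e^{8Lu-2L}$. Splitting according to whether $\|V_i\|\le1$ and using (14),
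$$
\sum_i\mathrm E\big[V_{ij}^4e^{3\|V_i\|}\big]\le e^3b_2^2L+1 .
$$
Thus $v\lesssim L$ and $r\lesssim L$. Dividing $S$, $Z$ and $r$ by $\lambda\sqrt n$ and using (13) gives (4).

**Step 2.** We construct $\Omega$. Apply Lemma 3.3 to the vectors $Y_i$ whose $p^2+2p\le2p^2$ coordinates are
$$
\tfrac12\min(V_{ij}^4,1),\qquad V_{ij}V_{ik},\qquad\sqrt{L/n}\;V_{ij}\qquad(1\le j,k\le p).
$$
Let $\Omega=\{R\le3L\}\cap\{\max_i\|V_i\|\le1\}$. By Markov's inequality and (14),
$$
\mathrm P(\Omega^c)\le4p^2e^{-3L}+e^{-6L}\le2/n .
$$

On $\Omega$, each group of coordinates gives one estimate. The first group satisfies $Y^2\le Y/2$, so $R\le3L$ implies $\sum_iY_{il}\le6L+3\sum_i\mathrm E[Y_{il}]$. Hence
$$
\sum_iV_{ij}^4\le12L+3b_2^2L\qquad\text{for all }j .
$$
For the second group, this bound, (14) and $V_{ij}^2V_{ik}^2\le(V_{ij}^4+V_{ik}^4)/2$ give
$$
\Big\|\sum_iV_iV_i^\top-\Gamma\Big\|\lesssim L .
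$$
For the third group, $V_{ij}^2\le1$ on $\Omega$, and $\mathrm E[V_{ij}^2]\le2\lambda^2B_n^2\le1$ by Condition E. So the sample mean $\bar V$ satisfies $\sqrt{nL}\,\|\bar V\|\le5L$, that is, $n\|\bar V\|^2\le25L$.

Put $\tilde V_i=V_i-\bar V$. We have $\sum_i\tilde V_{ij}^4\le16\sum_iV_{ij}^4$ and $\sum_i\tilde V_i\tilde V_i^\top=\sum_iV_iV_i^\top-n\bar V\bar V^\top$. Consequently, on $\Omega$,
$$
\max_i\|\tilde V_i\|\le2,\qquad\max_j\sum_i\tilde V_{ij}^4\lesssim L,\qquad\Big\|\sum_i\tilde V_i\tilde V_i^\top-\Gamma\Big\|\lesssim L. \tag{15}
$$

**Step 3.** Fix data in $\Omega$; expectations in this step are conditional on the data. With $\eta=1/(12b_3)$, take $\xi_i=\eta\lambda X_i^*$ and $\Sigma=\eta^2\Gamma$ in Theorem 3.1. For either bootstrap, the $\xi_i$ are independent and centered, and
$$
\sum_i\mathrm E[\xi_i\xi_i^\top]=\eta^2\sum_i\tilde V_i\tilde V_i^\top .
$$
Thus $\Delta\lesssim L$ by (15).

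For the empirical bootstrap, $3\|\xi_i\|\le1/2$, and so $v\le\exp(1)\max_j\sum_i\tilde V_{ij}^4\lesssim L$.

For the multiplier bootstrap, $3\|\xi_i\|\le|e_i|/(2b_3)$ and $3\mathrm E\|\xi_i\|\le1/2$. Since $u^4\exp(-u/2)$ is bounded on $[0,\infty)$, (3) and (15) give
$$
v\le\exp(1/2)\,\mathrm E\Big[\Big(\frac{|e_1|}{b_3}\Big)^4\exp\Big(\frac{|e_1|}{2b_3}\Big)\Big]\max_j\sum_i\tilde V_{ij}^4\lesssim L .
$$
In both cases $r\lesssim L$. Dividing by $\eta\lambda\sqrt n$ and using (13) completes the proof. ∎

From now on $F$, $F_n$ and $F_n^*$ denote the distribution functions of $T_n^G$, of $T_n$, and of $T_n^*$ given the data.

*Proof of Theorem 2.1.* We may assume $\delta_n\le1$, as the claim is otherwise trivial. By Lemma A.1, $F$ is Lipschitz with constant at most $4\sqrt L/b_1$. Taking $y=x-a$ in Proposition 2.1 gives
$$
\sup_x|F_n(x)-F(x)|\le\varepsilon,\qquad\text{and, on }\Omega,\qquad\sup_x|F_n^*(x)-F(x)|\le\varepsilon, \tag{16}
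$$
where $\varepsilon=4\sqrt L\,r_n/b_1+3/n\le C\delta_n$. The first inequality does not involve the bootstrap, so for it we may take $b_3=1$. Since $F$ is continuous, $F(c^G_{1-\alpha})=1-\alpha$, and the theorem follows. ∎

*Proof of Theorem 2.2.* Again assume $\delta_n\le1$, and write $c^B=c^B_{1-\alpha}$. By definition, $F_n^*(c^B)\ge1-\alpha>F_n^*(x)$ for all $x<c^B$. By (16) and the continuity of $F$, it follows that $|F(c^B)-(1-\alpha)|\le\varepsilon$ on $\Omega$. Hence, on $\Omega$,
$$
F(T_n)>1-\alpha+\varepsilon\quad\Longrightarrow\quad T_n>c^B\quad\Longrightarrow\quad F(T_n)\ge1-\alpha-\varepsilon .
$$
Each of the two outer events says that $T_n$ lies in a nonrandom half-line, possibly empty or all of $\mathbb R$. By (16), its probability changes by at most $\varepsilon$ when $T_n$ is replaced by $T_n^G$. Since $F(T_n^G)$ is uniform on $[0,1]$,
$$
\big|\mathrm P(T_n>c^B)-\alpha\big|\le2\varepsilon+2/n\le C\delta_n. \qquad ∎
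$$

*Proof of Corollary 2.1.* We may assume $\alpha+6/n<1$. On $\Omega$, the two parts of Proposition 2.1 give
$$
1-\alpha\le F_n^*(c^B)\le F(c^B+r_n)+3/n\le F_n(c^B+2r_n)+6/n .
$$
So on $\Omega$, the value $c^B+2r_n$ is at least the $(1-\alpha-6/n)$th quantile of $T_n$. This quantile is exceeded with probability at most $\alpha+6/n$, and $\mathrm P(\Omega^c)\le2/n$. ∎

## Appendix A. Gaussian Anti-Concentration

The following inequality is due to Nazarov [16]; see also [4]. For completeness we include a proof, which follows the conditioning argument of [3, 8].

**Lemma A.1 (Nazarov's Inequality).** *Let $G$ be a centered Gaussian vector in $\mathbb R^p$ whose coordinates have variances at least $b^2$, where $b>0$. Then for all $y\in\mathbb R^p$ and $t>0$,*
$$
\mathrm P(G\le y+t)-\mathrm P(G\le y)\le\frac tb\big(\sqrt{2\log p}+2\big).
$$

*Proof.* Dividing each coordinate by its standard deviation turns the increment $t$ into at most $t/b$. So we may assume unit variances and $b=1$. Let $J$ be the smallest index maximizing $G_j-y_j$. The left-hand side equals
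$$
\sum_j\mathrm P(J=j,\ y_j<G_j\le y_j+t).
$$

Fix $j$ and write $G_k=c_kG_j+N_k$, where $c_k=\mathrm E[G_jG_k]\le1$ and $N=(N_k)$ is independent of $G_j$. Given $N$, every difference $G_j-G_k$ is nondecreasing in $G_j$. Up to a null set, the event $\{J=j\}$ is therefore $\{G_j>\tau\}$ for some $\tau=\tau(N)\in[-\infty,\infty]$.

Let $\phi$ and $\bar\Phi$ be the standard normal density and upper tail. We have $\phi(u)\le(1+u_+)\bar\Phi(u)$. For $u<0$ this holds because $\phi(u)<1/2$. For $u\ge0$ it follows by integrating the inequality $-\frac d{du}\frac{\phi(u)}{1+u}\le\phi(u)$.

Put $s=\sqrt{2\log p}$. Treating $u\le s$ and $u>s$ separately, we get
$$
\phi(u)\le(1+s)\bar\Phi(\tau)+1/p\qquad\text{for all }u>\tau .
$$
Hence
$$
\mathrm P(J=j,\ y_j<G_j\le y_j+t\mid N)\le t\big((1+s)\,\mathrm P(J=j\mid N)+1/p\big).
$$
Take expectations and sum over $j$. ∎
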